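\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\boldsymbol\alpha}
\newcommand{\be}{\boldsymbol\beta}
\newcommand{\sg}{\boldsymbol\sigma}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bPi}{\mathbf\Pi}
\newcommand{\cD}{\mathcal D}
\newcommand{\df}{\mathrm{df}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\inh}{\mathrm{inh}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\op}[1]{\Vert #1 \Vert_{\mathrm{op}}}
\newcommand{\ang}[1]{\langle #1 \rangle}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Maxwell-Dirac]{Sharp local well-posedness and scale invariant global solutions of the Maxwell-Dirac system}
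\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 3D Maxwell-Dirac system in Lorenz gauge, with the spinor in $\log^{-a}(e+|D|)L^2$ and the electromagnetic field in $\log^{-b}(e+|D|)H^{-1/2}$, where $a,b\ge0$. We prove that it is locally well-posed, with a locally uniformly continuous flow, if and only if $1<b\le 2a-1$. In the charge class $L^2\times H^{-1/2}$ we prove norm inflation. For the massless system we also prove global well-posedness for small data in a scale invariant weighted space, which answers a question of D'Ancona, Foschi and Selberg.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we study the Maxwell-Dirac system (M-D) in three space dimensions at, and logarithmically close to, its scale invariant regularity. D'Ancona, Foschi and Selberg \cite{DFS} proved local well-posedness for spinors in $H^s$ and fields in $H^{s-1/2}$, for every $s>0$. They asked whether M-D is globally well-posed for small data in some scale invariant space. We replace the power $s$ by powers of a logarithm and find the exact admissible range. We show that their theorem is false at $s=0$. Finally, we exhibit a scale invariant space in which their question has a positive answer.

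The local theory rests on the quadrilinear null structure discovered in \cite{DFS}, but we use it in physical space. By the classical Fierz identity, the product of two Dirac currents is a sum of products of $2\times2$ determinants. Since the fundamental solution of the wave equation is positive, the Cauchy-Schwarz inequality reduces the quadrilinear form to a Lorentz invariant integral, which costs one logarithm. The threshold for well-posedness then comes from a different interaction, between the spinor and radiation that travels almost parallel to it.

We now fix the setting, with the conventions of \cite{DFS}. The metric is $\operatorname{diag}(-1,1,1,1)$, $\square=-\partial_t^2+\Delta$, $D=-i\nabla$, and
$$
 \al^0=\mathbf I,\qquad
 \al^j=\begin{pmatrix}0&\sg^j\\ \sg^j&0\end{pmatrix},\qquad
 \be=\begin{pmatrix}\mathbf I&0\\0&-\mathbf I\end{pmatrix},
$$
where $\sg^j$ are the Pauli matrices. With $\cD=-i\al^\mu\partial_\mu$, $J^\mu=\ang{\al^\mu\psi,\psi}$ and $m\ge0$, the system in Lorenz gauge reads
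\begin{equation}\label{MD}
 (\cD+m\be)\psi=A_\mu\al^\mu\psi,\qquad \square A_\mu=-J_\mu,\qquad \partial^\mu A_\mu=0 .
\end{equation}
The fields are $\bE=\nabla A_0-\partial_t\bA$ and $\bB=\nabla\times\bA$. By \emph{data} we always mean a triple $(\psi_0,\bE_0,\bB_0)$ with real fields that obeys the constraints, so that
$$
 \bE_0=\bE_0^{\df}+\nabla\Delta^{-1}|\psi_0|^2,\qquad \bB_0=\nabla\times\mathbf a,\qquad
 \nabla\cdot\bE_0^{\df}=\nabla\cdot\mathbf a=0 .
$$
At $t=0$ we take $A_0=\partial_tA_0=0$, $\bA=\mathbf a$ and $\partial_t\bA=-\bE_0$. Let $A^{\ho}$ be the free wave with these data, and let $\square^{-1}$ denote the solution operator with zero data. Then
\begin{equation}\label{A}
 A_\mu=A_\mu^{\ho}-\square^{-1}J_\mu .
\end{equation}
If $\partial_\mu J^\mu=0$, then $\partial^\mu A_\mu$ is a free wave with zero data, so the gauge condition holds.

Put $\bPi(\xi)=\frac12(\mathbf I+\xi\cdot\al/|\xi|)$, $\psi_\pm=\bPi(\pm D)\psi$ and $\ell(y)=\log(e+|y|)$. A tilde denotes the space-time Fourier transform, and $\norm{\cdot}$ the $L^2$ norm.

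\begin{definition}
The spaces $H^s_a$ on $\R^3$ and $X^{a,c}$ on $\R^{1+3}$ have the norms
$$
 \norm{f}_{H^s_a}=\norm{\ang\xi^s\ell(\xi)^a\widehat f\,},\qquad
 \norm{\psi}_{X^{a,c}}^2=\sum_\pm\norm{\ell(\xi)^a\ang{\tau\pm|\xi|}^{1/2}\ell(\tau\pm|\xi|)^c\,\widetilde{\psi_\pm}}^2 .
$$
We write $X^{a,c}_T$ for the restriction to $|t|<T$, and $\mathcal H^{a,b}=H^0_a\times H^{-1/2}_b\times H^{-1/2}_b$.
\end{definition}

Every $\mathcal H^{a,b}$ contains all the data spaces of \cite{DFS}. Our first result is the following.

\begin{theorem}\label{T1}
Let $m\ge0$ and
\begin{equation}\label{range}
 1<b\le 2a-1 .
\end{equation}
For each $R>0$ there is $T>0$ such that the following holds for data of norm at most $R$ in $\mathcal H^{a,b}$.

\emph{(a)} (Local existence.) There is a solution of \eqref{MD} with $(\psi,\bE,\bB)\in C([-T,T];\mathcal H^{a,b})$.

\emph{(b)} (Uniqueness.) The spinor belongs to $X_T^{a,c}$ and is unique in this class. Here $c=\frac12+\varepsilon$ and $\varepsilon=\frac14\min(a-1,b-1,1)$.

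\emph{(c)} (Dependence on the data.) The map from data to $(\psi,\bE,\bB)$ is Lipschitz. Data in $H^\infty=\bigcap_sH^s$ give solutions in $C([-T,T];H^\infty)$.
\end{theorem}

The second result says that \eqref{range} cannot be enlarged. In particular, when $a=b$ the exact condition is $a>1$.

\begin{theorem}\label{T2}
Let $m\ge0$ and $a,b\ge0$, and let $T>0$ be sufficiently small.

\emph{(a)} (Norm inflation.) Suppose $a=0$ or $b>\max(1,2a-1)$. There are $H^\infty$ solutions on $[0,T]$ whose data tend to zero in $\mathcal H^{a,b}$, while $\norm{\bB_n(T)}_{H^{-1/2}_b}\to\infty$.

\emph{(b)} (No uniform continuity.) Suppose $a>0$ and $b\le1$. For every $0<\delta<1$ there are two sequences of $H^\infty$ solutions on $[0,T]$, with data of size $O(\delta)$ in $\mathcal H^{a,b}$, such that the distance between the data tends to zero but $\norm{\psi_n(T)-\psi_n'(T)}_{H^0_a}\gtrsim\delta$.
\end{theorem}

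Part (a) is gauge invariant and includes the charge class $a=b=0$. Part (b) refers to the gauge fixed above.

For $m=0$ the system is invariant under $\psi\to\lambda^{3/2}\psi(\lambda t,\lambda x)$, $A\to\lambda A(\lambda t,\lambda x)$. With $r=|x|$ and $|f|_\circ(r)=\norm{f(r\,\cdot)}_{H^2(\mathbb S^2)}$, define
$$
 \norm{f}_Z^2=\sum_{j=0}^1\int_0^\infty|(r\partial_r)^jf|_\circ^2\,r^2dr,\qquad
 \norm{f}_W=\sum_{j=0}^2\int_0^\infty|(r\partial_r)^jf|_\circ\,r\,dr .
$$
Then
$$
 \mathcal I=\norm{\psi_0}_Z+\norm{(\bE_0^{\df},\nabla\mathbf a,r^{-1}\mathbf a)}_W
$$
is a scale invariant norm on the free data $(\psi_0,\bE_0^{\df},\mathbf a)$. Let $S=t\partial_t+x\cdot\nabla$.

\begin{theorem}\label{T3}
Let $m=0$. There is $\delta>0$ such that the following holds when $\mathcal I\le\delta$.

\emph{(a)} (Global existence.) The system \eqref{MD} has a solution on $\R^{1+3}$ with $\psi\in C(\R;L^2)$ and
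$$
 \sup_t\sum_{j=0}^1\int_0^\infty|S^j\psi(t)|_\circ^2\,r^2dr\lesssim\norm{\psi_0}_Z^2,\qquad
 |A|\lesssim\frac{\mathcal I}{r^{3/4}(|t|+r)^{1/4}}\log\frac{2(|t|+r)}{||t|-r|}.
$$

\emph{(b)} (Uniqueness.) In each time direction, it is the only solution of \eqref{MD} with spinor in a fixed small ball of the space $\mathcal X$ defined in section \ref{global}.

\emph{(c)} (Dependence on the data.) For every $T$, the map from data to $\psi\in C([-T,T];L^2)$ is continuous.
\end{theorem}

Let us place these results among earlier ones. Before \cite{DFS}, local results at higher regularity were obtained by Gross \cite{Gr}, Bournaveas \cite{Bo}, and Masmoudi and Nakanishi \cite{MN}. Selberg and Tesfahun \cite{ST} proved ill-posedness for $s<0$ and recorded the case $s=0$ as open. In 2D, global well-posedness in the charge class is due to D'Ancona and Selberg \cite{DS}. Gavrus and Oh \cite{GO} treated small critical Sobolev data for the massless system in dimensions four and higher. The global results in 3D \cite{Ge,FST,HIS,CL} require smallness in norms that are not scale invariant. For related systems, Wang \cite{Wa} reached the critical regularity for Dirac-Klein-Gordon by assuming angular regularity, and Yang \cite{Ya} studied Maxwell-Klein-Gordon with almost scale invariant weights.

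The space in Theorem \ref{T3} is centered at the origin and requires derivatives. We do not obtain a translation invariant critical space, nor global regularity under smallness of the charge alone. Also, at $s=0$ it is the field that inflates. We do not know whether the spinor by itself depends continuously on charge class data.

\section{Notation}

\subsection{Dyadic decompositions}
Implicit constants may depend on $a,b,m$. Except in section \ref{global}, $N$ and $L$ are dyadic numbers $\ge1$. We write $X=(\tau,\xi)$. A scalar function on $\R^{1+3}$ comes with a sign, and its \emph{modulation} is $h=\tau\pm|\xi|$. For a spinor, the sign $\pm$ is used on $\psi_\pm$. The Fourier projections onto $N\le\ang\xi<2N$ and $L\le\ang h<2L$ are $P_N$ and $Q_L$. We also use the projections $\Delta_0$ onto $\ang\xi<4$ and $\Delta_j$ onto $2^{2^j}\le\ang\xi<2^{2^{j+1}}$, $j\ge1$. On the range of $\Delta_j$ we have $\ell(\xi)\sim2^j$.

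\subsection{Transfer from free waves}
Put $\norm{\psi}_*=\sum_LL^{1/2}\norm{Q_L\psi}$. For $c=\frac12+\varepsilon$ the Cauchy-Schwarz inequality gives $\norm\psi_*\lesssim\norm\psi_{X^{0,c}}$ and
\begin{equation}\label{dual}
 \norm{Q_{\le L}\psi}_*\lesssim\ell(L)^{1+\varepsilon}\norm\psi_{X^{0,-c}},\qquad
 \norm{Q_{>L}\psi}\lesssim L^{-1/3}\norm\psi_{X^{0,-c}} .
\end{equation}
Let $U(t)=e^{-it\al\cdot D}$. By Fourier inversion in the modulation,
\begin{equation}\label{transfer}
 \psi=\int e^{ith}U(t)f_h\,dh,\qquad\int\norm{f_h}\,dh\lesssim\norm\psi_* ,
\end{equation}
and likewise for scalars. In the same way, $X^{a,c}\subset C_b(\R;H^0_a)$.

\subsection{Bilinear interactions}
Given frequencies $X_j$ with signs $\pm_j$, let $e_j=\pm_j\xi_j/|\xi_j|$ and let $\theta_{jk}$ be the angle between $e_j$ and $e_k$. We quote two facts. First, if $X_0=X_1-X_2$, then for all signs \cite[Lemma 4.2]{DFS}
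\begin{equation}\label{angle}
 \min(|\xi_1|,|\xi_2|)\,\theta_{12}^2\lesssim\max(|h_0|,|h_1|,|h_2|).
\end{equation}
Reversing both $X_j$ and $\pm_j$ preserves $e_j$ and $|h_j|$. Hence \eqref{angle} applies to any two members of a relation $X_0\pm X_1\pm X_2=0$.

Second, for $u_j=e^{\mp_jit|D|}P_{N_j}f_j$ and all signs,
\begin{equation}\label{bil}
 \norm{P_{N_0}(u_1u_2)}\lesssim\bigl(\min(N_0,N_1,N_2)\min(N_1,N_2)\bigr)^{1/2}\norm{f_1}\norm{f_2}.
\end{equation}
By transfer and duality, for $u_j=P_{N_j}Q_{L_j}u_j$,
\begin{equation}\label{bil2}
 \norm{P_{N_0}Q_{L_0}(u_1\overline{u_2})}\lesssim\bigl(N_0\min(N_0,N_1,N_2)L_0\min(L_1,L_2)\bigr)^{1/2}\norm{u_1}\norm{u_2}.
\end{equation}
See \cite[Theorem 12.1]{FK} and \cite[Theorem 4.2]{DFS}.

\subsection{Time cut-off}
Fix $\vartheta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Up to a constant, the map $f\mapsto\vartheta\int_0^tf$ acts on Fourier transforms with the kernel
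$$
 \kappa(h,h')=\frac{\widehat\vartheta(h-h')-\widehat\vartheta(h)}{h'},\qquad
 |\kappa(h,h')|\lesssim\frac{\ang{h-h'}^{-10}+\ang h^{-10}}{\ang{h'}} .
$$
Let $Y$ be the dual of $X^{-a,-c}$. Since $\ang h^{-1/2}\ell(h)^{-c}\in L^2$, this bound gives
\begin{equation}\label{duh}
 \Bigl\Vert\vartheta\int_0^tU(t-t')F(t')\,dt'\Bigr\Vert_{X^{a,c}}\lesssim\norm F_Y .
\end{equation}
We also have
\begin{equation}\label{box}
 |\widetilde{\vartheta\square^{-1}G}(\tau,\xi)|\lesssim\frac1{|\xi|}\sum_\pm\int|\kappa(\tau\pm|\xi|,\tau'\pm|\xi|)|\,|\widetilde G(\tau',\xi)|\,d\tau' .
\end{equation}
The operator with kernel $|\kappa|$ maps $L^2(\ang{h'}\sim L')$ to $L^2(\ang h\sim L)$ with norm
\begin{equation}\label{kap}
 O\bigl(L^{-1/2}\max(L,L')^{-1/2}\bigr).
\end{equation}

\subsection{Integration on the null cone}
On $\R^{1+3}$ let $[p,q]=p^0q^0-\sum_jp^jq^j$, $[p]=[p,p]$ and $d\nu(p)=\delta([p])\,dp$. Let $p,p'$ be null, with $s=2[p,p']\neq0$. Write $q=\beta'p+\beta p'+q_\perp$, where $q_\perp$ lies in the spacelike plane orthogonal to $p$ and $p'$, and has polar angle $\varphi$ there. Then
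$$
 dq=\tfrac12|s|\,d\beta'd\beta\,dq_\perp,\quad [q]=\beta\beta's-|q_\perp|^2,\quad[p+p'-q]-[q]=s(1-\beta-\beta').
$$
Consequently
\begin{equation}\label{cone}
 \delta([q])\,\delta([p+p'-q])\,dq=\tfrac14\,d\beta\,d\varphi
\end{equation}
on the set where $\beta'=1-\beta$ and $|q_\perp|^2=\beta(1-\beta)s>0$. On this set $[p-q]=-\beta s$.

\section{Main estimates and iteration}\label{iter}

Assume \eqref{range}, and take $\varepsilon,c$ as in Theorem \ref{T1}. Let $\bA^{\rad}$ be the free wave with data $(\mathbf a,-\bE_0^{\df})$. For $|t|\le1$, \eqref{A} turns the Dirac equation into
$$
 \cD\psi=V\psi,\qquad V=-m\be+V^{\rad}+V^{\cf}(\psi_0,\psi_0)+V^{\inh}(\psi,\psi),
$$
where $V^{\rad}=\al\cdot\bA^{\rad}$ and
\begin{align*}
 V^{\cf}(f_1,f_2)&=-\vartheta\,\al\cdot\frac{\sin t|D|}{|D|}\nabla\Delta^{-1}\ang{f_1,f_2},\\
 V^{\inh}(\psi_1,\psi_2)&=-\vartheta\,\al^\mu\,\square^{-1}\ang{\al_\mu\psi_1,\psi_2}.
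\end{align*}
Let $\op V$ be the norm of multiplication by $V$ from $X^{a,c}$ to $Y$.

\begin{theorem}\label{main}
With $j=\max(j_1,j_2)$,
\begin{align}
 \op{V^{\inh}(\Delta_{j_1}\psi_1,\Delta_{j_2}\psi_2)}&\lesssim2^{-\varepsilon j}\norm{\psi_1}_{X^{a,c}}\norm{\psi_2}_{X^{a,c}},\label{m1}\\
 \op{V^{\cf}(\Delta_{j_1}f_1,\Delta_{j_2}f_2)}&\lesssim2^{-\varepsilon j}\norm{f_1}_{H^0_a}\norm{f_2}_{H^0_a},\label{m2}\\
 \op{P_{>N}V^{\rad}}&\lesssim\ell(N)^{-\varepsilon}\norm{(\bE_0^{\df},\bB_0)}_{H^{-1/2}_b}.\label{m3}
\end{align}
\end{theorem}

This is proved in sections \ref{null}--\ref{tri}. It defines $V\psi$ as a convergent series in $Y$. We now deduce the assertions of Theorem \ref{T1} about $\psi$.

Write $V=V_{\rm lo}+V_{\rm hi}$, where $V_{\rm hi}$ consists of the terms with $j>j_0$ and of $P_{>2^{j_0}}V^{\rad}$. If $j_0$ is large in terms of $R$, then $\psi\mapsto V_{\rm hi}\psi$ has an arbitrarily small Lipschitz constant from the ball of radius $CR$ in $X^{a,c}$ to $Y$. By Bernstein's inequality $V_{\rm lo}$ is bounded. It has bounded spatial frequency, so it acts boundedly on $H^0_a$. Since $L^2_tH^0_a\subset Y$, the map $\psi\mapsto1_I(t)V_{\rm lo}\psi$ has Lipschitz constant at most $C_R|I|^{1/2}$. By \eqref{duh}, for $T$ small the map
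\begin{equation}\label{fix}
 \psi\longmapsto\vartheta U(t)\psi_0+i\vartheta\int_0^tU(t-t')\bigl(1_{[-T,T]}V_{\rm lo}+V_{\rm hi}\bigr)\psi\,dt'
\end{equation}
is a contraction of that ball. Its fixed point solves $\cD\psi=V\psi$ for $|t|<T$.

For uniqueness, suppose two solutions agree for $|t|\le T_1$. Choose $j_0$ according to their norms, and take a nearly optimal extension of their difference from $|t|<T_2$. The difference of the low terms lives in $T_1\le|t|\le T_2$. If $T_2-T_1$ is small, the same estimates bound the $X^{a,c}_{T_2}$ norm of the difference by half of itself. Finitely many such steps give (b).

The map \eqref{fix} is polynomial in $\psi$ and $(\psi_0,\bE_0^{\df},\bB_0)$, so the fixed point is a smooth Lipschitz function of these data. It commutes with translations, and differentiating in the translation parameter shows that $H^\infty$ regularity persists. Smooth solutions satisfy $\partial_\mu J^\mu=0$. By density all solutions do, so \eqref{MD} holds. The assertions about the fields are proved in section \ref{field}.

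\section{Quadrilinear null structure in physical space}\label{null}

For $z=(z',z'')\in\C^2\times\C^2$ put
$$
 z^{\rm R}=(z'+z'')/\sqrt2,\qquad z^{\rm L}=\sg^2\,\overline{(z'-z'')}/\sqrt2 .
$$
Both maps intertwine $\al^j$ with $\sg^j$, and the second is antilinear. With $\sg^0=\mathbf I$,
\begin{equation}\label{chiral}
 \ang{\al^\mu z_1,z_2}=\ang{\sg^\mu z_1^{\rm R},z_2^{\rm R}}+\ang{\sg^\mu z_2^{\rm L},z_1^{\rm L}} .
\end{equation}
Define $d(z_1,z_2)^2=\sum_{\iota,\iota'\in\{\rm R,L\}}|\det(z_1^\iota,z_2^{\iota'})|^2$.

\begin{lemma}\label{fierz}
For $z_1,\dots,z_4\in\C^4$,
$$
 |\ang{\al_\mu z_1,z_2}\ang{\al^\mu z_3,z_4}|\lesssim d(z_1,z_3)d(z_2,z_4)+d(z_1,z_4)d(z_2,z_3).
$$
If $z_j=\bPi(e_j)z_j$ with $|e_j|=1$, then $2d(z_j,z_k)^2=(1-e_j\cdot e_k)|z_j|^2|z_k|^2$.
\end{lemma}

\begin{proof}
On $\C^2\otimes\C^2$ we have $\sum_j\sg^j\otimes\sg^j=2\mathsf F-\mathbf I$, where $\mathsf F$ exchanges the factors. This gives the Fierz identity
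$$
 -\ang{\sg_\mu w_1,w_2}\ang{\sg^\mu w_3,w_4}=2\det(w_1,w_3)\overline{\det(w_2,w_4)} .
$$
Together with \eqref{chiral} it proves the inequality, and also $2d(z,w)^2=-\ang{\al_\mu z,z}\ang{\al^\mu w,w}$. Finally, $\ang{\al z,z}=e|z|^2$ when $z=\bPi(e)z$.
\end{proof}

Let $\mathfrak e$ be the positive measure $e^{-|t|}\delta(|t|-|x|)/(4\pi|x|)$ on $\R^{1+3}$.

\begin{lemma}\label{action}
If $\psi=P_{\le N}\psi$, then for every $\psi'$,
$$
 \int\norm{d(\psi(\cdot-y),\psi')}_{L^2(\R^{1+3})}^2\,d\mathfrak e(y)\lesssim\ell(N)\norm\psi_*^2\norm{\psi'}_*^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{transfer} and Minkowski's inequality we may take $\psi,\psi'$ to be free solutions, with the $L^2$ norms of their data on the right. Their R and L parts solve $(\partial_t+\sg\cdot\nabla)\phi=0$. So it suffices to treat $\det(\phi(\cdot-y),\phi')$ for two such solutions.

Write $\widetilde\phi=F\,d\nu$ and $|F(p)|=|p^0|^{1/2}f(p)$, so that $\int f^2d\nu\sim\norm{\phi(0)}^2$, and likewise for $\phi'$. At $p=(\tau,\xi)$ the equation gives $\ang{\sg F,F}=-(\xi/\tau)|F|^2$. By the Fierz identity,
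$$
 |\det(F(p),F'(p'))|=\tfrac12|s|^{1/2}f(p)f'(p'),\qquad s=[p+p'].
$$
The Fourier transform of $\mathfrak e$ is $2\operatorname{Re}\,((1+i\tau)^2+|\xi|^2)^{-1}$, which is $O(\ang{[X]}^{-1})$. Expanding the square, we bound our integral by
$$
 \int\frac{|s|\,1_{|[p-q]|\lesssim N^2}}{\ang{[p-q]}}\,f(p)f'(p')f(q)f'(q')\,\delta(p+p'-q-q')\,d\nu^{\otimes4}.
$$
The weight is symmetric under $(p,p')\leftrightarrow(q,q')$. By the Cauchy-Schwarz inequality we may replace the product of the four functions by $f(p)^2f'(p')^2$. By \eqref{cone}, the integral over $q,q'$ is then at most a constant times
$$
 \int_{|\beta s|\lesssim N^2}\frac{|s|\,d\beta}{\ang{\beta s}}\lesssim\ell(N). \qedhere
$$
\end{proof}

The kernel of $\vartheta\square^{-1}$ is dominated by $C\mathfrak e$. Thus the two lemmas and the Cauchy-Schwarz inequality give
\begin{equation}\label{onelog}
 \Bigl|\iint\ang{V^{\inh}(\psi_1,\psi_2)\psi_3,\psi_4}\Bigr|\lesssim\ell(N)\prod_{j=1}^4\norm{\psi_j}_*
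\end{equation}
whenever $\psi_1,\psi_2$ have spatial frequencies $O(N)$. There is no restriction on $\psi_3,\psi_4$.

\section{Proof of the quadrilinear estimates}

Here we prove \eqref{m1} and \eqref{m2}. We first pass from $\norm\cdot_*$ to the norms used in the iteration.

\begin{lemma}\label{upgrade}
Let $k=\ell(N)$. Suppose that $V$ has spatial frequency $O(N)$ and
$$
 \Bigl|\iint\ang{V\psi_3,\psi_4}\Bigr|\lesssim k\norm{\psi_3}_*\norm{\psi_4}_*,\qquad\norm V_{L^\infty}\lesssim N^3,\qquad\norm V\lesssim k^2 .
$$
Then $\op V\lesssim k^{2a-\varepsilon}$.
\end{lemma}

\begin{proof}
Suppose $\norm{V\psi_3}\lesssim M\norm{\psi_3}_*$ with $M\ge1$. Splitting $\psi_4$ at modulation $M^3$ and using \eqref{dual}, we get
$$
 \Bigl|\iint\ang{V\psi_3,\psi_4}\Bigr|\lesssim k\,\ell(M)^{1+\varepsilon}\norm{\psi_3}_{X^{0,c}}\norm{\psi_4}_{X^{0,-c}} .
$$
A piece $P_{N_3}\psi_3$ with $N_3\gg N$ meets only frequencies $\sim N_3$ of $\psi_4$. With $M=N^3$ and the Cauchy-Schwarz inequality in $N_3$, these pieces contribute $O(k^{2+\varepsilon})$ to $\op V$.

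The rest of $\psi_3$ meets only frequencies $O(N)$ of $\psi_4$. Cut it into $O(\ell(k))$ blocks on which $\ell(\xi)\sim k_3\lesssim k$. By Bernstein's inequality we may take $M=k^2e^{Ck_3}$, so $\ell(M)\lesssim k_3k^\varepsilon$. Each block contributes at most a constant times
$$
 k(k_3k^\varepsilon)^{1+\varepsilon}(k/k_3)^a\lesssim k^{a+1+2\varepsilon}.
$$
The total is $O(k^{a+1+3\varepsilon})$, and $a+1+3\varepsilon\le2a-\varepsilon$.
\end{proof}

\subsection{The case $|j_1-j_2|\le5$}
Both inputs have frequency at most $N=2^{2^{j+1}}$, and each carries the weight $k^a$, where $k=\ell(N)\sim2^j$. So it suffices to check the hypotheses of Lemma \ref{upgrade} for such inputs with $\norm{\psi_i}_*=\norm{f_i}=1$.

For $V^{\inh}$, the first hypothesis is \eqref{onelog}, and the second follows from Bernstein's inequality. For the third, sum \eqref{bil2} over the inputs and compare with Bernstein's inequality. This gives
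$$
 \norm{P_{N_0}Q_{L'}\ang{\al_\mu\psi_1,\psi_2}}\lesssim N_0\min(L',N_0)^{1/2}.
$$
By \eqref{box} and \eqref{kap}, $\norm{P_{N_0}V^{\inh}}\lesssim\ell(N_0)$ for $N_0\ge2$. For $N_0=1$ this is trivial. Summing over $N_0\lesssim N$ gives $k^2$.

For $V^{\cf}$ put $\rho=\ang{f_1,f_2}$, so that $\norm\rho_{L^1}\le1$ and $\norm\rho_{L^\infty}\lesssim N^3$. Kirchhoff's formula and Newton's shell theorem give
$$
 \frac{\sin t|D|}{|D|}\nabla\Delta^{-1}\rho\,(x)=\int_{|y|>|t|}\frac{t\,y}{4\pi|y|^3}\,\rho(x-y)\,dy .
$$
Hence $\norm{V^{\cf}(t)}_{L^\infty}\lesssim\min(|t|^{-1},|t|N^2)$ and $\norm{V^{\cf}(t)}\lesssim|t|^{1/2}$. In particular $\norm{V^{\cf}}_{L^1_tL^\infty_x}\lesssim k$, and all three hypotheses hold.

\subsection{The case $|j_1-j_2|\ge6$}
Decompose the inputs dyadically. The dyadic estimates below are symmetric in the two inputs, so assume $N_1\le N_2^{1/32}$. It is enough to gain a power of $N_2$.

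For $V^{\cf}$, Bernstein's inequality gives $\norm{V^{\cf}}_{L^\infty}\lesssim N_1^{3/2}N_2^{-1/2}\norm{f_1}\norm{f_2}$. This suffices, since $\op{V^{\cf}}\lesssim\ell(N_2)^a\norm{V^{\cf}}_{L^\infty}$.

For $V^{\inh}$, consider the integral in \eqref{onelog} with $\psi_i=P_{N_i}Q_{L_i}(\psi_i)_{\pm_i}$. Write it in Fourier space as in \eqref{box}, with $X_0'=X_1-X_2$ and $X_0=X_4-X_3$. These two frequencies have the same spatial part, of size $\sim N_2$. Localize their modulations to $L_0'$ and $L_0$. Let $L$ be the largest of the six modulations and $N_*=\min(N_2,N_3,N_4)$. Then
$$
 X_2-X_3+X_4=X_1+(h_0-h_0',0)=O(N_1+L).
$$
Absorb the right side into $X_4$ or $X_3$ and apply \eqref{angle}. This gives
$$
 \theta_{23}+\theta_{24}\lesssim\min\bigl(1,(N_1L/N_*)^{1/2}\bigr)\le(N_1L/N_*)^{1/4}.
$$
By Lemma \ref{fierz} the spinorial symbol obeys the same bound. Now use \eqref{kap}, Bernstein's inequality for the pair $12$, and \eqref{bil2} for the pair $34$. The integral is at most $\prod\norm{\psi_i}$ times
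\begin{multline*}
 C\Bigl(\frac{N_1L}{N_*}\Bigr)^{1/4}
 \frac{N_1^{3/2}\min(L_1,L_2)^{1/2}\,\bigl(N_2N_*L_0\min(L_3,L_4)\bigr)^{1/2}}{N_2\,L_0^{1/2}\max(L_0,L_0')^{1/2}}\\
 \lesssim N_1^2N_2^{-1/4}L^{-1/4}(L_1L_2L_3L_4)^{1/2}.
\end{multline*}
The factor $L^{-1/4}$ sums all the modulations and absorbs the weight $\ell(L_4)^c$. The terms with $N_3\sim N_4\gg N_2$ are summed by the Cauchy-Schwarz inequality. Those with $N_3,N_4\lesssim N_2$ cost a power of $\ell(N_2)$. Since $N_1^2\le N_2^{1/16}$, we are left with a gain $N_2^{-1/8}$. This proves \eqref{m1} and \eqref{m2}.

\section{Proof of the trilinear estimate}\label{tri}

\subsection{A bilinear estimate for free waves}
Let $N\ge2$, $w=e^{\mp_0it|D|}f$ with $f=P_Nf$, and $u=e^{\mp_1it|D|}g$. Give the output frequency $X_2=X_0+X_1$ a sign $\pm_2$. Let $\mathfrak B(w,u)$ be the product with the symbol $\theta_{01}+\theta_{02}$ inserted.

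\begin{lemma}\label{free}
With $\gamma_L=\min(1,N/L)^{1/2}$,
$$
 \norm{Q_{\le L}\mathfrak B(w,u)}\lesssim\gamma_L(NL)^{1/2}\norm f\norm g .
$$
If $\widehat g$ is supported in $|\xi|\ge8N$, we may replace $\gamma_L$ by numbers $\gamma_L'\lesssim\gamma_L$ that depend only on $f$ and satisfy $\sum_L(\gamma_L')^2\lesssim1$.
\end{lemma}

\begin{proof}
Take $\widehat f,\widehat g\ge0$ and $\norm f=\norm g=1$. Summing \eqref{bil} gives $\norm{wu}\lesssim N$, which settles $L\gtrsim N$. So let $L\ll N$.

\emph{The case $|\xi_1|\ge8N$.} Here we decompose $w$ into plane waves, an idea from Tataru \cite{Ta}. We must have $\pm_1=\pm_2$, since otherwise $|h_2|\ge N$. The sine rule and \eqref{angle} then give $\theta_{02}\lesssim\theta_{01}\lesssim(L/N)^{1/2}$. Write $\xi_0=\pm_0r\omega$ with $\omega\in\mathbb S^2$, and set
$$
 G(\omega)^2=\int\widehat f(\pm_0r\omega)^2r^4\,dr,\qquad G_L=\int_0^{L/N}G^*(y)\,dy,
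$$
where $G^*$ is the decreasing rearrangement of $G$. The integral of $G$ over a cap of radius $O((L/N)^{1/2})$ is $O(G_L)$.

Let $\Phi=\tau_2\pm_0r\pm_1|\xi_2-\xi_0|$. By the Cauchy-Schwarz inequality,
$$
 |\widetilde{\mathfrak B}(X_2)|^2\lesssim\iint\theta_{01}^2G(\omega)\,\delta(\Phi)\,dr\,d\omega\cdot
 \iint\frac{r^4\widehat f(\xi_0)^2\,\widehat g(\xi_2-\xi_0)^2}{G(\omega)}\,\delta(\Phi)\,dr\,d\omega ,
$$
where both integrals carry the angular restrictions. The function $\Phi$ is monotone in $r$, with $|\partial_r\Phi|=1-\cos\theta_{01}$. So the first factor is $O(G_L)$, by the restriction on $\theta_{02}$. The integral of the second factor over $X_2$ is $O(G_L)$, by the restriction on $\theta_{01}$. Thus we can take $\gamma_L'=G_L(NL)^{-1/2}$. Hardy's inequality gives $\sum_L(N/L)G_L^2\lesssim\norm G^2\sim N^2$, as required.

\emph{The case $|\xi_1|<8N$.} Localize $\xi_1,\xi_2$ to $N_1,N_2\lesssim N$. By \eqref{angle} and \eqref{bil}, each piece is $O((N_1\min(L,N_1,N_2))^{1/2})$. The pieces with $N_2\sim N$ or $N_2\lesssim L$ therefore sum to $O((NL)^{1/2})$.

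There remains the region $L\ll|\xi_2|\ll N$, which we treat all at once. There $\pm X_2=p-q$, where $p,q$ are forward null vectors of size $\sim N$, and $|h_2|=|\xi_2|-|\tau_2|\sim|[X_2]|/|\xi_2|$. By \eqref{angle} the square of the symbol is bounded by a constant times $\mathfrak m(X_2)$, where
$$
 \mathfrak m(X)=\frac{|[X]|}{|\xi|^2}\,1_{|[X]|\lesssim L|\xi|}.
$$
Expand $\int\mathfrak m|\widetilde{wu}|^2$ as an integral over $p-q=q'-p'$. Apply the Cauchy-Schwarz inequality to the pairs $(p,p')$ and $(q,q')$, as in Lemma \ref{action}. The densities of $\widetilde w,\widetilde u$ have $L^2(d\nu)$ norms $O(N^{1/2})$. So by \eqref{cone} it suffices to prove
\begin{equation}\label{schur}
 \int_0^1\!\!\int_0^{2\pi}\mathfrak m(p-q)\,d\varphi\,d\beta\lesssim\frac LN\qquad(p^0\sim p'^0\sim N).
\end{equation}

Write $p-q=(\tau,\xi)$, so that $|\xi|^2=\tau^2+\beta s$. If $s\ge p^0p'^0$, then $\mathfrak m\lesssim L/|\xi|\lesssim L/(N\sqrt\beta)$, and \eqref{schur} follows. Otherwise $K=4p^0p'^0-s\sim N^2$. The projection of $(1,0,0,0)$ onto the plane of $q_\perp$ has squared length $K/s$. With $\varphi$ measured suitably, this gives
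$$
 \tau=y-R\cos\varphi,\qquad y=\beta(p^0-p'^0),\qquad R^2=\beta(1-\beta)K .
$$
With $\sigma=\beta s/L$ we have $\mathfrak m\lesssim L\sigma/(\tau^2+\sigma^2)$. Take imaginary parts in $\int_0^{2\pi}(z-R\cos\varphi)^{-1}d\varphi=2\pi(z^2-R^2)^{-1/2}$ at $z=y+i\sigma$. We get
$$
 \int_0^{2\pi}\mathfrak m\,d\varphi\lesssim\frac L{|R^2-y^2|^{1/2}}=\frac L{|\beta(K-\beta K')|^{1/2}},\qquad K'=K+(p^0-p'^0)^2\sim N^2 .
$$
Integration in $\beta$ gives \eqref{schur}.
\end{proof}

\subsection{The trilinear form}
Let $\bA=P_N\bA$, $N\ge2$, be a divergence-free, possibly complex, solution of $\square\bA=0$ with
$$
 N^{1/2}\norm{\bA(0)}+N^{-1/2}\norm{\partial_t\bA(0)}\le1 .
$$
Put $I=\iint\ang{\al\cdot\bA\,\psi_1,\psi_2}$ and $k=\ell(N)$.

\begin{lemma}\label{form}
Let $\norm{\psi_1}_{X^{0,c}}\le1$. Call the pair $\psi_1,\psi_2$ high if both have frequencies $|\xi|\ge8N$.

\emph{(i)} If $\norm{\psi_2}_{X^{0,-c}}\le1$, then $|I|\lesssim k^{c+1/2}$. For a high pair, $|I|\lesssim k^c$.

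\emph{(ii)} If $\sup_LL^{1/2}\norm{Q_L\psi_2}\le1$, then $|I|\lesssim k$. For a high pair, $|I|\lesssim k^{1/2}$.

In both cases $|I|\lesssim N^{-1/8}$ if one of the spinors has frequency $O(N^{1/4})$.
\end{lemma}

\begin{proof}
If $z\in\C^3$ and $z\cdot e_0=0$, then $\bPi(e_0)(z\cdot\al)\bPi(e_0)=0$. Hence
$$
 |\bPi(e_2)(z\cdot\al)\bPi(e_1)|\lesssim|z|(\theta_{01}+\theta_{02}).
$$
Split $\bA$ into half waves, and the spinors according to sign and modulation. Apply \eqref{transfer} and Lemma \ref{free} to the spinor of lower modulation, and put the other one in $L^2$. With $x_i=2^{i/2}\norm{Q_{2^i}\psi_1}$ and $y_j=2^{j/2}\norm{Q_{2^j}\psi_2}$, we obtain
$$
 |I|\lesssim\sum_{j\ge0}g_j\Bigl(y_j\sum_{i\le j}x_i+x_j\sum_{i\le j}y_i\Bigr).
$$
Here $g_j\lesssim\gamma_{2^j}$, and for a high pair also $\sum g_j^2\lesssim1$.

We have $\norm{\ang j^cx_j}_{\ell^2}\lesssim1$, so $\sum x_i\lesssim1$. As $\gamma_L$ decreases, $|I|\lesssim\sum_j\gamma_{2^j}y_j$, which gives the two general bounds. Next, $\sum_{i\le j}y_i$ is $O(\ang j^{c+1/2})$ in case (i) and $O(\ang j)$ in case (ii). For a high pair it follows that
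$$
 |I|\lesssim\norm{\ang j^cg_j}_{\ell^2}\lesssim k^c,\qquad\text{respectively}\qquad
 |I|\lesssim\norm{g_j}_{\ell^1}+\norm{\ang j^{1-c}g_j}_{\ell^2}\lesssim k^{1/2}.
$$
The last assertion follows from $\norm\bA_{L^\infty_tL^2_x}\lesssim N^{-1/2}$ and Bernstein's inequality.
\end{proof}

\subsection{Summation}\label{three}
Split each spinor at the frequencies $N^{1/4}$ and $32N$. Every nonzero term of $I$ is of one of three types:
\begin{enumerate}
\item one spinor has frequency $O(N^{1/4})$ and the other $O(N)$;
\item the pair may be taken to be high;
\item both frequencies lie between $N^{1/4}$ and $32N$, and one of them is $\sim N$.
\end{enumerate}
Let $\norm{\psi_1}_{X^{a,c}}=\norm{\psi_2}_{X^{-a,-c}}=1$, and apply Lemma \ref{form}(i). Type (1) gives $k^aN^{-1/8}$. In type (2) the two frequencies are comparable, so a dyadic decomposition gives $k^c$. In type (3) the weights $\ell(\xi)^a$ are comparable, and we get $k^{c+1/2}z_N$ with $\sum_Nz_N^2\lesssim1$.

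If $\norm{(\bE^{\df}_0,\bB_0)}_{H^{-1/2}_b}=1$, then $P_N\bA^{\rad}$ is $k^{-b}d_N$ times a wave normalized as above, with $\sum d_N^2\lesssim1$. Therefore
$$
 \op{P_{>N_0}V^{\rad}}\lesssim\sup_z\sum_{N>N_0}k^{-b}d_N\bigl(k^c+k^{c+1/2}z_N\bigr)\lesssim\ell(N_0)^{1+\varepsilon-b}.
$$
This proves \eqref{m3}.

\section{Estimates for the electromagnetic field}\label{field}

Let $\mathbf J^{\df}$ be the divergence-free part of $(J^1,J^2,J^3)$. By Maxwell's equations, the curl-free part of $\bE$ is $\nabla\Delta^{-1}|\psi|^2$, and
$$
 \bE^{\df}+i\bB=e^{-it\curl}(\bE_0^{\df}+i\bB_0)+\mathbf G(\psi),\qquad
 \mathbf G(\psi)=-\int_0^te^{-i(t-t')\curl}\mathbf J^{\df}(t')\,dt' .
$$
So the next lemma, together with polarization, completes the proof of Theorem \ref{T1}.

\begin{lemma}\label{em}
Both $\mathbf G(\psi)$ and $\nabla\Delta^{-1}|\psi|^2$ define bounded quadratic maps from $X^{a,c}$ to $C([-1,1];H^{-1/2}_{2a-1})$.
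\end{lemma}

\begin{proof}
Let $\norm\psi_{X^{a,c}}=1$. The frequencies $\ang\xi<2$ are harmless, since $J\in C_tL^1_x$ and $|\xi|^{-1}\in L^2_{\rm loc}$. For $N\ge2$ put
$$
 k=\ell(N),\qquad z_N=\norm{P_{\sim N}\psi}_{X^{0,c}},\qquad Z_N=\norm{P_{\gtrsim N^{1/4}}\psi}_{X^{0,c}} .
$$
Then $Z_N\lesssim k^{-a}$, and both $k^az_N$ and $k^{a-1/2}Z_N$ are square summable.

For any $\phi$ we have $L^{1/2}\norm{Q_L(1_{[0,t]}\phi)}\lesssim\norm\phi_*$. This is clear for the part of $\phi$ with modulation $\gtrsim L$. For the rest, use \eqref{transfer} and $|\widehat{1_{[0,t]}}(h)|\le2/|h|$.

By duality, $N^{-1/2}\norm{P_N\mathbf G(t)}$ is bounded by the form $I$ with $\psi_1=\psi$ and $\psi_2=1_{[0,t]}\psi$. Lemma \ref{form}(ii), applied to the three types in section \ref{three}, gives
$$
 N^{-1/2}\sup_t\norm{P_N\mathbf G(t)}\lesssim N^{-1/8}+k^{1/2}Z_N^2+kz_NZ_N .
$$
By Bernstein's inequality, $N^{-3/2}\norm{P_N|\psi(t)|^2}\lesssim N^{-1}+Z_N^2$, which is smaller. After multiplication by $k^{2a-1}$ these bounds are square summable in $N$. Each dyadic piece is continuous in time, and hence so is the sum.
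\end{proof}

\section{Counterexamples}

Here we prove Theorem \ref{T2}. As in Lindblad's examples for semilinear wave equations \cite{Li}, the solutions concentrate along a null ray.

\subsection{The field of a beam}
Let $\mathbf e=(0,0,1)$ and
$$
 \mathcal K(\xi)=\frac{|\xi\times\mathbf e|}{|\xi|}\,\Bigl|\int_0^T\frac{\sin t|\xi|}{|\xi|}\,e^{it\xi\cdot\mathbf e}dt\Bigr| .
$$
If $|\xi|=r$ and $\xi\cdot\mathbf e=r(1-y)$ with $0<y<1$, the integral has modulus at least $r^{-2}(y^{-1}|\sin(Try/2)|-1)$. Thus $r^4\mathcal K^2\ge(2y)^{-1}\sin^2(Try/2)-1$. Integrating in $y$,
\begin{equation}\label{K}
 \int_{\mathbb S^2}\mathcal K(r\omega)^2\,d\omega\gtrsim r^{-4}\log(Tr)\qquad(Tr\gg1).
\end{equation}

Fix a Schwartz function $g$ with $\norm g=1$ and $\widehat g$ supported in the unit ball, and a unit vector $z=\bPi(\mathbf e)z$. For $0<q\le1$ and $\lambda\ge2N$ set
$$
 \phi_0=q^{1/2}N^{3/2}g(Nx)z,\qquad\psi_0=e^{i\lambda x^3}\phi_0,\qquad\rho_0=|\phi_0|^2,\qquad\bB_0=0,\qquad k=\ell(N).
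$$
Then $|\widehat{\rho_0}|\le q1_{|\xi|\le2N}$, and $|\widehat{\rho_0}|\ge q/2$ for $|\xi|\le c_0N$. In particular,
\begin{equation}\label{size}
 \norm{\psi_0}_{H^0_a}\sim q^{1/2}\ell(\lambda)^a,\qquad\norm{\nabla\Delta^{-1}\rho_0}_{H^{-1/2}_b}\lesssim qk^{b+1/2}.
\end{equation}
Let $A^\infty$ be given by \eqref{A} with the current $\rho_0(x-t\mathbf e)(1,\mathbf e)$, and let $\bB^\infty$ be its magnetic field. If $\bE_0^{\df}=0$, then $|\widehat{\bB^\infty}(T,\xi)|=|\xi|\mathcal K(\xi)|\widehat{\rho_0}(\xi)|$. Let $P$ project onto $N^{1/2}\le|\xi|\le c_0N$. By \eqref{K}, for $N$ large in terms of $T$,
\begin{equation}\label{lower}
 \norm{P\bB^\infty(T)}_{H^{-1/2}}\gtrsim qk ,
\end{equation}
with a constant independent of $T$.

\subsection{The high frequency limit}
The next lemma is a singular limit with well prepared data, in the style of \cite{KM}. Put
$$
 \phi^\infty=e^{i\Theta}\phi_0(x-t\mathbf e),\qquad\Theta(t,x)=\int_0^t(A_0^\infty+A_3^\infty)(t',x-(t-t')\mathbf e)\,dt' .
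$$

\begin{lemma}\label{wkb}
Fix $N$, $T$ and $\bE_0^{\df}\in H^\infty$. For $\lambda$ large, the $H^\infty$ solution exists on $[0,T]$. It has the form $\psi=e^{i\lambda(x^3-t)}\phi$, where, uniformly in $q\le1$,
$$
 \sup_{0\le t\le T}\bigl(\norm{\phi-\phi^\infty}_{H^2}+\norm{\bB-\bB^\infty}_{H^2}\bigr)=O(\lambda^{-1}).
$$
\end{lemma}

\begin{proof}
The current does not see the phase, so the equation for $\phi$ is
\begin{equation}\label{sing}
 (\cD+m\be-2\lambda\bPi(-\mathbf e))\phi=A_\mu[\phi]\al^\mu\phi ,
\end{equation}
with $A[\phi]$ given by \eqref{A}. The left side generates a unitary group on every $H^s$. The right side is a Volterra operator, independent of $\lambda$ and Lipschitz on bounded sets of $C([0,T];H^2)$.

We have $A[\phi^\infty]=A^\infty$. Let $\mathcal R=(\cD+m\be-A^\infty_\mu\al^\mu)\phi^\infty$. The matrices $\al^1,\al^2,\be$ anticommute with $\al^3$, so
$$
 \bPi(\mathbf e)\mathcal R=(-i\partial_t-i\partial_3-A_0^\infty-A_3^\infty)\phi^\infty=0 .
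$$
Hence $\phi^\infty+\mathcal R/(2\lambda)$ satisfies \eqref{sing} and the initial condition up to errors $O(\lambda^{-1})$ in $H^2$. Gronwall's inequality and continuation give existence on $[0,T]$ and the bound for $\phi$. Higher regularity persists by the usual product estimates. The bound for $\bB$ follows from the energy inequality.
\end{proof}

\subsection{Part (a), the case $a=0$}
Take $\bE_0^{\df}=0$ and $q=k^{-b-3/4}$. Let $N\to\infty$, and for each $N$ take $\lambda$ so large that the error in Lemma \ref{wkb} is at most $1$. The data tend to zero by \eqref{size}. By \eqref{lower}, $\norm{\bB(T)}_{H^{-1/2}_b}\gtrsim qk^{b+1}=k^{1/4}$ for large $N$.

\subsection{Part (a), the case $b>\max(1,2a-1)$}
Now $\lambda$ cannot be too large, and we control the solution by Theorem \ref{T1} instead. Choose $\sigma$ and $a'$ with
$$
 \max(2,2a,b+\tfrac12)<\sigma<b+1,\qquad\max(1,a)<a'<\sigma/2 .
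$$
Take $\bE_0^{\df}=0$, $q=k^{-\sigma}$ and $\lambda=N^{10}$. The data tend to zero in $\mathcal H^{a,b}$, and $R^2:=\norm{\psi_0}_{H^0_{a'}}^2\sim qk^{2a'}\to0$. The iteration \eqref{fix} with the exponents $(a',2a'-1)$ gives an $H^\infty$ solution with
$$
 \norm{\psi-\vartheta U(t)\psi_0}_{X^{a',c}}\lesssim(T^{1/2}+R^2)R .
$$
Let $\bB^{\rm lin}$ be the magnetic field generated by the current of $U(t)\psi_0$. By Lemma \ref{em},
$$
 \norm{P(\bB-\bB^{\rm lin})(T)}_{H^{-1/2}}\lesssim k^{1-2a'}(T^{1/2}+R^2)R^2\sim(T^{1/2}+R^2)\,qk .
$$
On the Fourier support of $\psi_0$ we have $|\bPi(-\xi)z|\lesssim N/\lambda$ and $|\xi|-\xi\cdot\mathbf e\lesssim N^2/\lambda$. So $\norm{U(t)\psi_0-\psi_0(\cdot-t\mathbf e)}\lesssim q^{1/2}N^{-8}$, and Bernstein's inequality gives $\norm{P(\bB^{\rm lin}-\bB^\infty)(T)}\lesssim qN^{-6}$. For small $T$, \eqref{lower} therefore holds for $\bB$ too. Hence $\norm{\bB(T)}_{H^{-1/2}_b}\gtrsim k^{b+1-\sigma}\to\infty$.

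\subsection{Part (b)}
With $\mathbf a=0$, consider the linear functional
$$
 \bE_0^{\df}\longmapsto\int_0^TA_3^{\rad}(t,t\mathbf e)\,dt
$$
on divergence-free Schwartz fields. Its squared norm relative to $H^{-1/2}_b$ is a constant times $\int\mathcal K^2\ang\xi\ell(\xi)^{-2b}d\xi$. By \eqref{K} this is infinite when $b\le1$. So there are real Schwartz fields $\bE^{\df}_{0,n}\to0$ in $H^{-1/2}_b$ on which the functional equals $\pi$.

Compare the two solutions with the same $\psi_0$, one with $\bE_0^{\df}=0$ and the other with $\bE_0^{\df}=\bE^{\df}_{0,n}$. The difference of their phases $\Theta(T,\cdot)$ is continuous, independent of $q$ and $N$, and equal to $\pi$ at $T\mathbf e$. For $N=N(n)$ large, the two profiles $\phi^\infty(T)$ are therefore at $L^2$ distance at least $q^{1/2}$.

Now take $q=\delta^2\ell(\lambda)^{-2a}$ and $\lambda=\lambda(n)$ large. Since $a>0$, \eqref{size} shows that the data have size $O(\delta)$. By Lemma \ref{wkb}, the two spinors at time $T$ differ by at least $q^{1/2}/2$ in $L^2$, even after projection onto $|\xi-\lambda\mathbf e|\le\lambda/2$. Their distance in $H^0_a$ is thus $\gtrsim\delta$. This completes the proof of Theorem \ref{T2}.

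\section{Global solutions for scale invariant data}\label{global}

Here we prove Theorem \ref{T3}. By time reversal it suffices to treat $t\ge0$. In Lorenz gauge the charge produces a logarithmically divergent phase; see \cite{CKL} for this effect in Maxwell-Klein-Gordon. We remove it by an explicit radial gauge transformation and then iterate. The linear theory combines Huygens' principle with a ghost weight in the sense of Alinhac \cite{Al}.

Dyadic numbers now range over $2^{\mathbb Z}$. Put
$$
 u=t-r,\quad v=t+r,\quad\omega=\frac xr,\quad\zeta=\frac{|u|}v,\quad\eta=\frac rv,\quad\pi_\pm=\bPi(\pm\omega).
$$
Note that $\eta\le\frac14$ implies $u>0$ and $\zeta\ge\frac12$.

\subsection{The linear estimate}
Define the matrix weight
$$
 \mathsf W=v^{-1}\eta^{-3/4}\bigl(\zeta^{1/4}\pi_++\zeta^{-1/2}\pi_-\bigr),
$$
and, with essential suprema,
\begin{gather*}
 \Phi(\phi)=\sup_t\norm{\phi(t)}+\sup_{v_0}\norm{\pi_+\phi}_{L^2(v=v_0)}+\sup_{u_0}\norm{\pi_-\phi}_{L^2(u=u_0)},\\
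 \norm\phi_{\mathcal E}=\Phi(\phi)+\norm{\mathsf W^{1/2}\phi},\qquad
 \norm F_{\mathcal N}=\inf\Bigl(\norm{\mathsf W^{-1/2}F_1}+\int_0^\infty\norm{F_2}_{L^2(v=v_0)}dv_0\Bigr).
\end{gather*}
The infimum is over $F=F_1+F_2$, where $F_2=\pi_+F_2$ is supported in $\zeta\le\frac12$. Thus $\iint|\ang{F,\phi}|\lesssim\norm F_{\mathcal N}\norm\phi_{\mathcal E}$.

\begin{lemma}\label{lin}
If $\cD\phi=F$, then $\norm\phi_{\mathcal E}\lesssim n:=\norm{\phi(0)}+\norm F_{\mathcal N}$. If $n<\infty$, then also $\phi\in C_tL^2_x$ and
\begin{equation}\label{cons}
 \partial_\mu\ang{\al^\mu\phi,\phi}=2\operatorname{Re}\ang{iF,\phi}.
\end{equation}
\end{lemma}

\begin{proof}
By density, take $\phi(0)$ and $F$ bounded, with compact support away from $r=0$ and $u=0$.

\emph{Step 1: the exterior.} Integrate \eqref{cons} over the regions $t<t_0$, $v<v_0$ and $u<u_0$. Integrate it also against the weight $p=\zeta^{1/4}1_{u<0}$, which satisfies
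$$
 -\al^\mu\partial_\mu p=(2v)^{-1}\bigl(\zeta^{1/4}\pi_++\zeta^{-3/4}\pi_-\bigr)\gtrsim\mathsf W\qquad(u<0).
$$
We obtain
\begin{equation}\label{s1}
 \Phi(\phi)^2+\norm{\mathsf W^{1/2}\phi}_{L^2(u<0)}^2\lesssim\norm{\phi(0)}^2+\iint|\ang{F,\phi}| .
\end{equation}

\emph{Step 2: the axis.} Suppose $\cD\phi'=G+\sum_RG_R$ with zero data, where $G_R$ is supported in $r\le R$. Then
\begin{equation}\label{le}
 \sup_RR^{-1/2}\norm{\phi'}_{L^2(r\le R)}\lesssim\norm G_{L^1_tL^2_x}+\sum_RR^{1/2}\norm{G_R}.
\end{equation}
Indeed, by Huygens' principle a free solution on $\{r\le R,\ |t-jR|\le R\}$ depends only on its data in $|r-jR|\le2R$. These shells have bounded overlap, so Duhamel's formula handles $G$. Next cut $G_R$ into time intervals of length $R$. The pieces generate solutions supported in the sets $|u-jR|\le2R$, which again have bounded overlap. The bound for $G$ applied to each piece proves \eqref{le}.

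Apply \eqref{le} to $\phi$ times a cut-off that equals $1$ on $\{\eta\le\frac18,\ M\le v\le2M\}$ and is supported in $O_M=\{\eta<\frac14,\ M/2<v<4M\}$. Since $\frac38<\frac12$, the dyadic sums in $R$ converge, and
\begin{equation}\label{s2}
 \norm{\mathsf W^{1/2}\phi}_{L^2(\eta\le1/8,\ M\le v\le2M)}\lesssim\norm{v^{-1/2}\phi}_{L^2(O_M)}+\norm{\mathsf W^{-1/2}F_1}_{L^2(O_M)} .
\end{equation}

\emph{Step 3: the interior.} Let $\phi_M$ be the solution with data and source restricted to $M\le v<2M$, and let $n_M$ be the corresponding value of $n$. Then $\sum n_M^2\lesssim n^2$. By \eqref{s2} and integration over cones, $\norm{\mathsf W^{1/2}\phi_M}_{L^2(v\sim M)}\lesssim\Phi(\phi_M)+n_M$. So \eqref{s1} gives $\Phi(\phi_M)\lesssim n_M$.

By Huygens' principle, a source at $(u',v')$ reaches $(u,v)$ only if $u\le v'\le v$. Hence, for $0<M_0\lesssim M_1$,
$$
 \norm{\eta^{3/8}\mathsf W^{1/2}\phi}_{L^2(u\sim M_0,\ v\sim M_1)}\lesssim(M_0/M_1)^{1/8}\sum_{M_0\lesssim M\lesssim M_1}n_M .
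$$
The right side has $\ell^2$ norm $O(n)$ in $(M_0,M_1)$. By \eqref{s2} we conclude that $\norm{\mathsf W^{1/2}\phi}_{L^2(u>0)}\lesssim n$. With \eqref{s1} this gives $\norm\phi_{\mathcal E}^2\lesssim n^2+n\norm\phi_{\mathcal E}$, and the lemma follows.
\end{proof}

The rotation generators $\Omega_j=(x\times\nabla)_j+\frac i2\operatorname{diag}(\sg^j,\sg^j)$ commute with $\cD$ and $\pi_\pm$, and $\cD S=(S+1)\cD$. Let $\mathcal X$ consist of the $\phi\in C([0,\infty);L^2)$ with finite norm
$$
 \norm\phi_{\mathcal X}=\sum_{j\le1,\ |\gamma|\le2}\norm{S^j\Omega^\gamma\phi}_{\mathcal E}.
$$
We say that a matrix potential $V$ has \emph{size} at most $\sigma$ if, for $j=0,1$,
\begin{alignat}{2}
 |S^jV|_\circ&\le\sigma v^{-1}\eta^{-3/4}\zeta^{-1/8}&\qquad&\text{everywhere},\label{p1}\\
 |S^j(\pi_+V\pi_+)|_\circ&\le\sigma v^{-1}\bigl(\zeta^{1/4}+\mu(v)\bigr)&&\text{for }\zeta<\tfrac12,\label{p2}
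\end{alignat}
for some $\mu\ge0$ with $\int_0^\infty\mu(v)\,dv/v\le1$.

For such a $V$, the part of $\pi_+V\pi_+\phi$ where $\zeta<\frac12$ and $\mu(v)>\zeta^{1/4}$ is a source of type $F_2$. For the rest of $V$, the matrix $\mathsf W^{-1/2}V\mathsf W^{-1/2}$ is $O(\sigma)$ in $H^2(\mathbb S^2)$. The same applies to $SV$. As $H^2(\mathbb S^2)$ is an algebra, Lemma \ref{lin} gives
\begin{equation}\label{lin2}
 \cD\phi'=V\phi\quad\Longrightarrow\quad\norm{\phi'}_{\mathcal X}\lesssim\norm{\phi'(0)}_Z+\sigma\norm\phi_{\mathcal X}.
\end{equation}

\subsection{The good component of the potential}
Put $A_\pm=A_0\pm\omega\cdot\bA$, so that $\pi_+A_\mu\al^\mu\pi_+=A_+\pi_+$. Only this component has to satisfy \eqref{p2}. We have $x^\mu A_\mu=\frac12(vA_++uA_-)$. For a solution of \eqref{MD}, the gauge condition gives
$$
 \square(x^\mu A_\mu)=-x^\mu J_\mu=u|\pi_+\psi|^2+v|\pi_-\psi|^2 .
$$
Let $\Gamma^{\inh}$ be $\square^{-1}$ of the right side, and let $\Gamma^{\ho}$ be the free wave with data $(x\cdot\mathbf a,-x\cdot\bE_0)$. Then
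\begin{equation}\label{good}
 A_+=\frac2v\bigl(\Gamma^{\ho}+\Gamma^{\inh}\bigr)-\frac uvA_- .
\end{equation}
Define the gauge function $\chi(v)$ by
$$
 \chi(1)=0,\qquad\chi'(v)=\frac1{4\pi v^2}\int_0^v\mathfrak q(r)\,dr,\qquad\mathfrak q(r)=\int_{|y|<r}|\psi_0|^2\,dy .
$$
For $\phi\in\mathcal X$, form $A$ and $\Gamma^{\inh}$ with $\phi$ in place of $\psi$. Let $V[\phi]$ be $A_\mu\al^\mu+2\chi'(v)\pi_+$, except that for $\zeta<\frac12$ the coefficient $A_+$ is replaced by the right side of \eqref{good}. Then $V[\phi]$ is hermitian. It is the sum of a part $V_0$ determined by the data and a part $V_1(\phi,\phi)$ that is sesquilinear in $\phi$.

\begin{lemma}\label{V1}
$V_1(\phi_1,\phi_2)$ has size $O(\norm{\phi_1}_{\mathcal X}\norm{\phi_2}_{\mathcal X})$.
\end{lemma}

\begin{proof}
In polar coordinates, Kirchhoff's formula averages over circles of $\mathbb S^2$, and these averages are contractions of $H^2(\mathbb S^2)$. Therefore, as in \cite{Jo},
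$$
 |\square^{-1}G|_\circ(t,r)\le\frac1{2r}\iint_{|u|<v'<v,\ u'<u,\ t'>0}|G|_\circ(t',r')\,r'\,dr'dt' .
$$
Put $n_M(g)^2=M^{-1}\iint_{M\le v<2M}\eta^{-3/4}|g|_\circ^2\,r^2dr\,dt$. We claim that
\begin{equation}\label{john}
 |\square^{-1}\ang{g_1,g_2}|_\circ\lesssim\frac1r\sum_{|u|/2\le M\le v}\min\Bigl(1,\frac rM\Bigr)^{1/4}\bigl(n_M(g_1)+n_M(Sg_1)\bigr)n_M(g_2).
\end{equation}
Consider the part of the domain where $M\le v'<2M$ and $r'\sim R$. There $u<v'<u+2\min(r,r')$, so $v'$ lies in an interval of length $O(\min(r,R))$. In the coordinates $(v,\eta)$ we have $S=v\partial_v$. By the one-dimensional Sobolev inequality in $v$, the $L^2(r'^2dr'dt')$ norm of $|g_1|_\circ$ on this part is
$$
 \lesssim\min(r,R)^{1/2}(R/M)^{3/8}\bigl(n_M(g_1)+n_M(Sg_1)\bigr).
$$
The norm of $|g_2|_\circ$ is $\lesssim M^{1/2}(R/M)^{3/8}n_M(g_2)$. So this part of the integral carries the factor $\min(r,R)^{1/2}(RM)^{-1/4}$. Summing over $R\lesssim M$ proves \eqref{john}.

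Let $\norm{\phi_i}_{\mathcal X}=1$. Then $n_M(S^j\phi_i)\lesssim1$ for $j=0,1$, and \eqref{john} bounds the inhomogeneous part of $A$ by
\begin{equation}\label{Abound}
 Cv^{-1}\eta^{-3/4}\log(2/\zeta).
\end{equation}
For $\Gamma^{\inh}$, take $g_i=v^{1/2}\pi_-\phi_i$, or $g_i=|u|^{1/2}\pi_+\phi_i$ with the sign of $u$ attached to one factor. The weight $\mathsf W$ gives $n_M(S^jg_i)\le M^{1/2}z_M$ with $\sum z_M^2\lesssim1$. Hence, for $\zeta<\frac12$,
$$
 |\Gamma^{\inh}|_\circ\lesssim\sum_{M\le v}\frac Mv\,z_M^2 .
$$
This function of $v$ is bounded, and integrable against $dv/v$. The term $(u/v)A_-$ is $O(\zeta^{1/4}/v)$ there, by \eqref{Abound}. This proves \eqref{p1} and \eqref{p2} for $j=0$.

For $j=1$ use $S\square^{-1}=\square^{-1}(S+2)$. In each term of the Leibniz rule one factor is not differentiated, and we let it play the role of $g_1$.
\end{proof}

\begin{lemma}\label{V0}
$V_0$ has size $O(\mathcal I+\mathcal I^2)$. The size of the difference of two such potentials is at most a constant times the distance between their data, if both have $\mathcal I\le1$.
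\end{lemma}

\begin{proof}
The potential $V_0$ is linear in $(\rho_0,\bE_0^{\df},\mathbf a)$, where $\rho_0=|\psi_0|^2$, and its construction commutes with dilations. So it suffices to prove \eqref{p1} and \eqref{p2} for $j=0$, with $\sigma=O(1)$, assuming
$$
 \int|\rho_0|_\circ\,r^2dr\le1,\qquad\bigl\Vert r^2|(\bE_0^{\df},\nabla\mathbf a,r^{-1}\mathbf a)|_\circ\bigr\Vert_{L^\infty\cap L^1(dr/r)}\le1 .
$$
Indeed, the $Z$ and $W$ norms control these quantities for the data and for their first $r\partial_r$ derivatives. We do not use the sign of $\rho_0$.

Let $\bE'=\bE_0-\mathfrak q(r)\omega/(4\pi r^2)$, which removes the monopole. On harmonics of degree $l$, the kernel of $-\Delta^{-1}$ is $(2l+1)^{-1}r_<^l/r_>^{l+1}$, where $r_<,r_>$ are the smaller and larger of $r,r'$. The gradient costs $(l+1)/r$, and only $l\ge1$ occurs in $\bE'$. Hence
$$
 r^2|\bE'-\bE_0^{\df}|_\circ\lesssim\int\frac{r_<}{r_>}\,|\rho_0|_\circ(r')\,r'^2dr' .
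$$
So $H(r)=r^2|(\bE',\nabla\mathbf a,r^{-1}\mathbf a)|_\circ$ has norm $O(1)$ in $L^\infty\cap L^1(dr/r)$.

By Kirchhoff's formula, applied also to rotation derivatives, the free wave $w$ with data $(f,g)$ satisfies
$$
 |w|_\circ\lesssim\frac1r\int_{|u|}^v\bigl(t^{-1}|f|_\circ+|\nabla f|_\circ+|g|_\circ\bigr)\,r'dr' .
$$
Since $H$ and $\mathfrak q$ are bounded, $|A^{\ho}|_\circ\lesssim v^{-1}\log(2/\zeta)$.

Now let $\zeta<\frac12$, so that $r\sim t\sim v$. The contribution of $\mathbf a$ and $\bE'$ to $\Gamma^{\ho}$ is $O(v^{-1}\int_0^vH)$, which is bounded, and integrable against $dv/v$. The monopole contributes exactly
$$
 -\frac1{8\pi r}\int_{|u|}^v\mathfrak q(r')\,dr'=-v\chi'(v)+O(\zeta).
$$
In \eqref{good} its main term cancels the gauge term $2\chi'$. Since also $|v\chi'|\lesssim1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
As $|S\chi|\lesssim\norm{\psi_0}^2$, multiplication by $e^{\pm i\chi}$ is bounded on $Z$ and on $\mathcal X$. By \eqref{lin2} and Lemmas \ref{V1} and \ref{V0}, for small $\delta$ the problem
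\begin{equation}\label{mod}
 \cD\phi=V[\phi]\phi,\qquad\phi(0)=e^{i\chi(r)}\psi_0
\end{equation}
has a unique solution in a fixed small ball of $\mathcal X$, by contraction. It satisfies $\norm\phi_{\mathcal X}\lesssim\norm{\psi_0}_Z$.

Since $V[\phi]$ is hermitian, \eqref{cons} shows that the current is conserved. Hence the potential \eqref{A} satisfies the Lorenz condition, and so \eqref{good} holds. Thus $V[\phi]=(A_\mu+\partial_\mu\chi)\al^\mu$ everywhere, and $\psi=e^{-i\chi}\phi$ solves \eqref{MD}. The bound for $A$ follows from \eqref{Abound} and the estimate for $A^{\ho}$. This proves (a).

Conversely, if $\psi\in\mathcal X$ solves \eqref{MD}, then \eqref{good} holds and $e^{i\chi}\psi$ solves \eqref{mod}. This gives (b).

Finally, suppose a sequence of data converges. Then $\chi_n\to\chi$ locally uniformly on $(0,\infty)$, and $v\chi_n'\to v\chi'$ uniformly. By dominated convergence the initial values in \eqref{mod} converge in $Z$. The contraction estimate and Lemma \ref{V0} give $\phi_n\to\phi$ in $\mathcal X$. Since $\phi([0,T])$ is compact in $L^2$, it follows that $e^{-i\chi_n}\phi_n\to e^{-i\chi}\phi$ in $C([0,T];L^2)$. This proves (c).

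\end{document}
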